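\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\newcommand{\IN}{\mathrm{IN}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Sharp logarithmic concavity for $h$-vectors of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a matroid of corank $k$. We strengthen the log-concavity of its $h$-vectors in three ways.
\begin{enumerate}
\item The $h$-vector of the broken circuit complex satisfies
$2(k-1)(h_i^2-h_{i-1}h_{i+1})\ge(h_i-h_{i-1})(h_{i+1}-h_i)$, and the constant is optimal for every $k\ge2$.
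\item For the broken circuit complex and for the matroid complex, we determine all cases of the equality $h_i^2=h_{i-1}h_{i+1}$.
\item If $M$ is representable over a field, both $h$-vectors satisfy
$(k+i-1)(h_i^2-h_{i-1}h_{i+1})\ge h_i(h_{i+1}-h_i)$.
\end{enumerate}
The first two results use the conormal fan of Ardila, Denham, and Huh. The third uses Okounkov bodies.
\end{abstract}

\maketitle

\section{Introduction and results}

Given a sequence $h_0,h_1,\ldots$ of nonnegative integers, put
\[
\Delta_i=h_i^2-h_{i-1}h_{i+1}\qquad(i\ge1).
\]
The sequence is \emph{log-concave} when every $\Delta_i$ is nonnegative. Once this is known, one would like to know how large $\Delta_i$ is and when it vanishes. We study both questions for the $h$-vectors of matroids.

Our references for matroids and their complexes are \cite{Oxley} and \cite{Bjorner}. Suppose that a simplicial complex has $f_i$ faces of cardinality $i$, and that its facets have cardinality $r$. Its \emph{$h$-vector} is given by
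\begin{equation}\label{eq:hdef}
\sum_i h_it^i=\sum_i f_it^i(1-t)^{r-i}.
\end{equation}
In particular, $h_i=0$ unless $0\le i\le r$.

Throughout, $M$ is a matroid of rank $r$ on an ordered set $E$ with $n$ elements, and $k=n-r$ is its \emph{corank}. The \emph{nullity} of $X\subseteq E$ is $\nul X=|X|-\rk X$. Two complexes are attached to $M$:
\begin{enumerate}
\item The \emph{matroid complex} $\IN(M)$, whose faces are the independent sets.
\item The \emph{broken circuit complex} $\BC(M)$, whose faces are the sets that contain no set $C\setminus\min C$ with $C$ a circuit.
\end{enumerate}
Neither $h$-vector depends on the ordering. The second family of $h$-vectors contains the first. Indeed, the free coextension $M\times p$ is loopless of corank $k$, and Brylawski \cite{Brylawski77} showed that
\begin{equation}\label{eq:coext}
h_i\big(\IN(M)\big)=h_i\big(\BC(M\times p)\big).
\end{equation}

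Huh proved that both $h$-vectors are log-concave when $M$ is representable in characteristic zero, and suggested that stronger conditions should hold \cite{Huh15}. Ardila, Denham, and Huh proved the log-concavity for all matroids \cite{ADH}; another proof is in \cite{BEST}. For the matroid complex, Berget, Spink, and Tseng found the following refinement \cite[Theorem 1.2]{BST}.

\begin{theorem}[Berget--Spink--Tseng]\label{BST}
If $k\ge2$, the $h$-vector of $\IN(M)$ satisfies
\[
(k-1)\,\Delta_i\ge(h_i-h_{i-1})(h_{i+1}-h_i).
\]
\end{theorem}

For the $h$-vector of the broken circuit complex, we know of no earlier lower bound on $\Delta_i$ other than zero. Theorem \ref{BST} turns out to be false there. Our main result gives the correct constant.

\begin{theorem}\label{main}
Let $M$ be a loopless matroid, and consider the $h$-vector of $\BC(M)$.
\begin{enumerate}
\item For every $i\ge1$,
\[
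2(k-1)\,\Delta_i\ge(h_i-h_{i-1})(h_{i+1}-h_i).
\]
For each $k\ge2$ there is a graphic matroid of corank $k$ for which the two sides are equal and positive at some index.
\item If $h_i\le h_{i+1}$, the constant $2(k-1)$ can be replaced by $\frac43(k-1)$.
\end{enumerate}
\end{theorem}

Our second result describes the equality cases of log-concavity.

\begin{theorem}\label{equality}
Let $M$ be a loopless matroid, consider the $h$-vector of $\BC(M)$, and let $i\ge1$ satisfy $h_i>0$. Let $E_1,\ldots,E_m$ be the finest partition of $E$ such that each circuit with at most $i+2$ elements lies in one block. The following are equivalent.
\begin{enumerate}
\item $h_i^2=h_{i-1}h_{i+1}$.
\item $h_{i-1}=h_i=h_{i+1}$.
\item $\rk E_1+\cdots+\rk E_m=r+1$ and $m\ge r-i+2$.
\end{enumerate}
\end{theorem}

For matroid complexes, the equivalence of the first two conditions was observed in \cite{BST}. The combinatorial criterion appears to be new in that case too.

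\begin{corollary}\label{equalityIN}
Consider the $h$-vector of $\IN(M)$, and let $i\ge1$ satisfy $h_i>0$. Let $Z$ be the union of the circuits with at most $i+1$ elements. Then $\Delta_i=0$ if and only if $\nul Z=k-1$ and $\rk Z\le i-1$.
\end{corollary}

\begin{proof}
The circuits of $M\times p$ are the sets $C\cup p$, for $C$ a circuit of $M$, together with the unions of circuits of $M$ that have nullity two. So the blocks for $M\times p$ are $Z\cup p$, which has rank $\rk Z+1$, and $n-|Z|$ singletons. Apply Theorem \ref{equality} and \eqref{eq:coext}.
\end{proof}

Call an $h$-vector \emph{strictly log-concave} if $\Delta_i>0$ whenever $i\ge1$ and $h_i>0$.

\begin{corollary}\label{3conn}
If $M$ is loopless and $3$-connected, the $h$-vector of $\BC(M)$ is strictly log-concave.
\end{corollary}

\begin{proof}
If $\Delta_i=0$ and $h_i>0$, then $h_{i+1}>0$. Since $h_r=0$, this gives $i\le r-2$ and $m\ge4$. The set $X=E_1\cup E_2$ satisfies $\rk X+\rk(E\setminus X)\le r+1$, so it gives a $2$-separation.
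\end{proof}

For representable matroids, more is true where the $h$-vector increases.

\begin{theorem}\label{representable}
Let $M$ be representable over some field. The $h$-vectors of $\IN(M)$ and, for loopless $M$, of $\BC(M)$ satisfy
\[
(k+i-1)\,\Delta_i\ge h_i(h_{i+1}-h_i)\qquad\text{for every } i\ge1.
\]
\end{theorem}

Uniform matroids give equality for $1\le i\le r-2$. Every matroid satisfies $ih_i\le(k+i-1)h_{i-1}$ by \eqref{eq:C} below. Equivalently,
\[
(k-1)h_i\ge(k+i-1)(h_i-h_{i-1}).
\]
So, for representable matroids and indices with $h_i<h_{i+1}$, Theorem \ref{representable} sharpens Theorem \ref{BST} and extends it, with the same constant $k-1$, to broken circuit complexes. We have not been able to remove the representability hypothesis; see the question at the end of the paper.

\begin{remark}
Sharp inequalities are known for both $f$-vectors. Mason's ultra-log-concavity conjecture for $\IN(M)$ was proved in \cite{ALOV,BH}, and Brylawski's analogue for $\BC(M)$ was recently proved by Dong, Liu, and Mao \cite{DLM}. No analogue that normalizes $h_i$ by a strictly log-concave sequence depending on $n$ and $r$ can hold, because three consecutive entries may coincide. For example, the broken circuit complex of $U_{2,3}\oplus U_{5,6}$ has nonzero $h$-entries $1,2,2,2,2,1$. This also rules out Brylawski's stronger conjecture on $h$-vectors in the form recorded in \cite[\S1.3]{ADH}.
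\end{remark}

\subsection{The reliability polynomial of a graph}

Let $G$ be a connected graph with $v$ vertices and $e$ edges. If each edge survives independently with probability $p$, then $G$ stays connected with probability
\[
p^{v-1}\sum_i h_i(1-p)^i,
\]
where $(h_i)$ is the $h$-vector of the matroid complex of the cocycle matroid of $G$. Colbourn's conjecture that this sequence is log-concave was proved in \cite{Huh15}.

\begin{corollary}
The sequence satisfies $(v+i-2)\Delta_i\ge h_i(h_{i+1}-h_i)$ for $i\ge1$. It is strictly log-concave unless two vertices of $G$ are joined by at least three edges.
\end{corollary}

\begin{proof}
The cocycle matroid has corank $v-1$, which gives the inequality. Suppose that $\Delta_i=0$ and $h_i>0$. By Corollary \ref{equalityIN}, the non-loop edges outside $Z$ form a nonempty set $P$ of parallel edges, and $|Z|-(v-2)\le i-1$. Choose a spanning tree through an edge $f\in P$. Its other $v-2$ edges lie in $Z$, so the fundamental bond of $f$ has at most $|P|+i-1$ edges. It has at least $i+2$ edges because $f\notin Z$. Hence $|P|\ge3$.
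\end{proof}

\subsection{The chromatic polynomial of a graph}

If $G$ is also simple, its chromatic polynomial is
\[
\chi_G(q)=q\sum_i(-1)^ih_i\,(q-1)^{v-1-i},
\]
where now $(h_i)$ is the $h$-vector of the broken circuit complex of the cycle matroid. Theorem \ref{representable} and Corollary \ref{3conn} give the following.

\begin{corollary}
These coefficients satisfy $(e-v+i)\Delta_i\ge h_i(h_{i+1}-h_i)$ for $i\ge1$. They are strictly log-concave if $G$ is $3$-connected.
\end{corollary}

\section{Proof of Theorem \ref{main}}

From now on $h_j(M)$ means $h_j(\BC(M))$, which is zero if $M$ has a loop. We recall some standard facts \cite{Bjorner,BO}. The characteristic polynomial and the Tutte polynomial satisfy
\[
\chi_M(q)=\sum_j(-1)^jh_j(M)(q-1)^{r-j},\qquad T_M(x,0)=\sum_jh_j(M)x^{r-j}.
\]
The polynomial $\sum h_j(M)t^j$ is multiplicative under direct sums, and is unchanged by simplifying a loopless matroid or by deleting coloops. If $e$ is neither a loop nor a coloop, then
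\begin{equation}\label{eq:dc}
h_j(M)=h_j(M\backslash e)+h_{j-1}(M/e).
\end{equation}
Write $\kappa(M)$ for the number of connected components of $M$. For loopless $M$,
\begin{equation}\label{eq:support}
h_j(M)>0\quad\Longleftrightarrow\quad 0\le j\le s(M):=r-\kappa(M).
\end{equation}
We put
\[
\beta(M)=h_{r-1}(M),\qquad\beta'(M)=h_{r-2}(M).
\]
The first is Crapo's beta invariant. For loopless $M$ it is positive exactly when $M$ is connected, and $\beta(M)=\beta(M^*)$ whenever $n\ge2$.

We identify a flat $F$ with the restriction $M|F$, and write $G/F$ for $(M|G)/F$. The following observation will be used several times.
\begin{itemize}
\item[$(*)$] If $F\subsetneq G$ are flats and both $F$ and $G/F$ are connected, then either $G$ is connected, or $G$ has exactly two components and $F$ is one of them.
\end{itemize}

\subsection{Convolution identities}

The next lemma belongs to the family of convolution formulas in \cite{Kung}. Its first identity is closely related to the balancing of the Chern--Schwartz--MacPherson cycles of \cite{LRS}.

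\begin{lemma}
Let $M$ be loopless, let $e\in E$, and let $m$ be an integer. With sums over nonempty flats,
\begin{align}
\sum_{F\ni e}\beta(F)\,h_{m-\rk F}(M/F)&=h_{m-1}(M),\label{eq:A}\\
\sum_F\beta(F)\,h_{m-\rk F}(M/F)&=m\,h_m(M)+(r-m+1)\,h_{m-1}(M),\label{eq:B}\\
\sum_F(|F|-1)\beta(F)\,h_{m-\rk F}(M/F)&=(k+m-1)\,h_{m-1}(M)-m\,h_m(M).\label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
For every flat $H$ we have $\sum_{F\supseteq H}\chi_{M/F}(q)=q^{r-\rk H}$. So any function $\psi$ on flats satisfies
\[
\sum_F\Big(\sum_{H\subseteq F}\psi(H)\Big)\chi_{M/F}(q)=\sum_H\psi(H)q^{r-\rk H}.
\]
First let $\psi(H)=-\mu(\varnothing,H)$ if $e\in H$, and $\psi(H)=0$ otherwise. By Weisner's theorem the right side is $\chi_M(q)/(q-1)$. The same fact for $M|F$ shows that the inner sum is $(-1)^{\rk F-1}\beta(F)$ if $e\in F$, and it is zero if $e\notin F$.

Next let $\psi(H)=-\mu(\varnothing,H)\rk H$. The right side is $q\chi_M'(q)-r\chi_M(q)$. For $F\neq\varnothing$ the inner sum is $\chi'_{M|F}(1)=(-1)^{\rk F-1}\beta(F)$.

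Comparing coefficients of $(q-1)^{r-m}$ gives \eqref{eq:A} and \eqref{eq:B}. To get \eqref{eq:C}, sum \eqref{eq:A} over $e$ and subtract \eqref{eq:B}.
\end{proof}

The flat $E$ contributes to these sums only when $m=r$. Taking $m=r-1$, we obtain the following identities, with sums over nonempty proper flats:
\begin{equation}\label{eq:top}
\begin{aligned}
\sum_{F\ni e}\beta(F)\beta(M/F)&=\beta'(M),\\
\sum_F\beta(F)\beta(M/F)&=(r-1)\beta(M)+2\beta'(M),\\
\sum_F(|F|-1)\beta(F)\beta(M/F)&=(n-2)\beta'(M)-(r-1)\beta(M).
\end{aligned}
\end{equation}

\subsection{The last two entries}

The following fact is well known; compare \cite[\S4.3]{Oxley}.

\begin{lemma}\label{contract}
If $M$ is simple and connected of rank at least two, then $M/e$ is connected for some $e$.
\end{lemma}

\begin{proof}
Suppose not, and choose $e$ and a component $K$ of $M/e$ with $|K|$ as small as possible. For each component $K'$ of $M/e$, the flat $K'\cup e$ is connected: otherwise $K'$ would be a separator of $M$, by $(*)$. Hence $E\setminus K$ is a connected flat. For $f\in K$, it lies in a single component of $M/f$. Any other component of $M/f$ is contained in $K\setminus f$, a contradiction.
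\end{proof}

Bounds like the first one below were studied by Swartz \cite{Swartz}.

\begin{lemma}\label{tail}
If $M$ is loopless and connected with $k\ge1$, then
\[
\beta'(M)\le(r-1)\beta(M)\qquad\text{and}\qquad\beta'(M)\le(2k-1)\beta(M).
\]
\end{lemma}

\begin{proof}
Both statements are trivial for $r=1$, so let $r\ge2$. We prove the first by induction on $n$, and may assume that $M$ is simple. Choose $e$ with $M/e$ connected. By \eqref{eq:dc}, both $\beta$ and $\beta'$ are additive under deletion and contraction of $e$. By induction, $\beta'(M/e)\le(r-2)\beta(M/e)$. If $M\backslash e$ is connected, induction finishes the proof. Otherwise it suffices to show that $\beta'(M\backslash e)\le\beta(M)$.

The left side is zero unless $M\backslash e$ has exactly two components $A$ and $B$, in which case it is $\beta(A)\beta(B)$. Then $M$ is the series connection of $M/A$ and $M/B$ \cite[\S7.1]{Oxley}, and $\beta$ is multiplicative under series connection \cite[\S6]{Brylawski71}. Thus
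\[
\beta(M)=\beta(M/A)\beta(M/B)\ge\beta(B)\beta(A).
\]

For the second statement, note that $n\ge3$. The second sum in \eqref{eq:top} may be taken over all nonempty proper subsets $X$, since $M/X$ has a loop when $X$ is not a flat. The terms with $2\le|X|\le n-2$ have the same total for $M$ and $M^*$, by the bijection $X\mapsto E\setminus X$. The terms with $|X|=n-1$ vanish. Writing $\beta=\beta(M)=\beta(M^*)$, we get
\[
(r-1)\beta+2\beta'(M)-\sum_e\beta(M/e)=(k-1)\beta+2\beta'(M^*)-\sum_e\beta(M^*/e).
\]
Since $\beta(M/e)\le\beta$ and $\beta(M^*/e)\ge0$, this gives $\beta'(M)\le k\beta+\beta'(M^*)$. Now apply the first statement to $M^*$.
\end{proof}

\subsection{The conormal fan}\label{sec:conormal}

In this subsection and the next, $M$ has no loops and no coloops, and $F,G$ denote nonempty proper flats. The Chow ring of $M$ has generators $x_F$, with $x_Fx_G=0$ for incomparable $F$ and $G$. The class
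\[
\alpha=\sum_{F\ni e}x_F
\]
is independent of $e$. We use the same symbols for the pullbacks of these classes to the Chow ring $A$ of the conormal fan of $M$.

The ring $A$ has a degree map on $A^{n-2}$ and a distinguished class $\delta\in A^1$. We need two results of Ardila, Denham, and Huh, whose $n$ and $r$ are one less than ours.
\begin{enumerate}
\item \cite[Theorem 1.1]{ADH} For a flag $F_1\subsetneq\cdots\subsetneq F_l$, with $0\le l\le r-1$,
\[
\deg(x_{F_1}\cdots x_{F_l}\delta^{n-2-l})=\beta(F_1)\beta(F_2/F_1)\cdots\beta(M/F_l).
\]
\item \cite[\S1.4 and \S5]{ADH} The conormal fan satisfies the mixed Hodge--Riemann relations, and $\alpha,\delta$ are limits of strictly convex classes. Hence, for $a+b=n-4$, the form $\deg(\xi\eta\,\alpha^a\delta^b)$ on $A^1$ has at most one positive eigenvalue.
\end{enumerate}
More generally, for $l+p\le r-1$ and with $F_0=\varnothing$,
\begin{equation}\label{eq:degrees}
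\deg(x_{F_1}\cdots x_{F_l}\alpha^p\delta^{n-2-l-p})=h_{r-1-p-\rk F_l}(M/F_l)\prod_{j=1}^l\beta(F_j/F_{j-1}).
\end{equation}
This follows by induction on $p$: expand one factor $\alpha$ using an element $e\notin F_l$, and apply \eqref{eq:A} to $M/F_l$.

Fix $i$ with $1\le i\le r-2$, abbreviate $h_j=h_j(M)$, and define
\[
\langle\xi,\eta\rangle=\deg(\xi\eta\,\alpha^{r-2-i}\delta^{k-2+i}).
\]
By \eqref{eq:degrees},
\begin{equation}\label{eq:gram}
\begin{gathered}
\langle\alpha,\alpha\rangle=h_{i-1},\qquad\langle\alpha,\delta\rangle=h_i,\qquad\langle\delta,\delta\rangle=h_{i+1},\\
\langle x_F,\alpha\rangle=\beta(F)h_{i-\rk F}(M/F),\qquad\langle x_F,\delta\rangle=\beta(F)h_{i+1-\rk F}(M/F),\\
\langle x_F,x_G\rangle=\beta(F)\beta(G/F)h_{i+1-\rk G}(M/G)\qquad(F\subsetneq G).
\end{gathered}
\end{equation}

\subsection{A third class}

Log-concavity is the Hodge index inequality for $\alpha$ and $\delta$. To improve it we add a third class. Its intended intersection numbers were suggested by the proof of Theorem \ref{BST}. Boundary classes also supply the improvement for $f$-vectors in \cite{DLM}, on a different surface. Put
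\[
\Theta=\sum_F\kappa(F)x_F,\qquad D=(i+1)\delta+(r-i+1)\alpha-\Theta.
\]

\begin{proposition}\label{class}
We have $\langle D,\alpha\rangle=\langle D,\delta\rangle=h_i$ and $\langle D,D\rangle=-(k-2)h_i-\varepsilon$, where
\[
\varepsilon=\sum_{G\text{ connected}}\big(\beta'(G)-\nul(G)\beta(G)\big)\,h_{i+1-\rk G}(M/G).
\]
\end{proposition}

\begin{proof}
Only connected flats pair nontrivially with $\alpha$ and $\delta$. So \eqref{eq:B} gives
\[
\langle\Theta,\alpha\rangle=ih_i+(r-i+1)h_{i-1},\qquad\langle\Theta,\delta\rangle=(i+1)h_{i+1}+(r-i)h_i.
\]
The first assertion follows. For the second, we pair $D$ with each generator.

\emph{Disconnected flats.} Let $G$ be disconnected. Then $x_G$ is orthogonal to $\alpha$ and $\delta$. By $(*)$, it is orthogonal to every $x_F$ with $F\ne G$, unless $G$ has exactly two components and $F$ is one of them. In that case the two components have the same pairing $w$ with $x_G$; in all other cases put $w=0$. Expanding $\langle\alpha,x_G\rangle=0$ at an element of $G$ gives $\langle x_G,x_G\rangle=-w$. Hence $\langle\Theta,x_G\rangle=w+w-2w=0$, and $\langle D,x_G\rangle=0$.

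\emph{Connected flats.} Let $F$ be connected of rank $\rho$. Put $m=i+1-\rho$ and $g_j=h_j(M/F)$, and let
\[
Z_F=\sum_{G\supsetneq F,\ G\text{ connected}}\langle x_F,x_G\rangle.
\]
Choose $e\in F$ and write
\[
\Theta=\alpha+\sum_{G\not\ni e}x_G+\sum_G(\kappa(G)-1)x_G.
\]
The first term pairs with $x_F$ to give $\beta(F)g_{m-1}$. In the second, only flats $G\subsetneq F$ contribute, and \eqref{eq:top} for $M|F$ gives
\[
g_m\sum_{G\subsetneq F,\ e\notin G}\beta(G)\beta(F/G)=g_m\big((\rho-1)\beta(F)+\beta'(F)\big).
\]
In the third, only flats $G\supsetneq F$ with two components contribute. By $(*)$ and by \eqref{eq:B} for $M/F$, their total is
\[
\sum_{G\supsetneq F}\langle x_F,x_G\rangle-Z_F=\beta(F)\big(mg_m+(r-i)g_{m-1}\big)-Z_F.
\]
Adding the three contributions,
\[
\langle\Theta,x_F\rangle=\big(i\beta(F)+\beta'(F)\big)g_m+(r-i+1)\beta(F)g_{m-1}-Z_F.
\]
Therefore
\begin{equation}\label{eq:DF}
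\langle D,x_F\rangle=\big(\beta(F)-\beta'(F)\big)h_{i+1-\rk F}(M/F)+Z_F.
\end{equation}

\emph{The self-pairing.} Since $n\alpha=\sum_F|F|x_F$, we have
\[
D=(i+1)\delta-(k+i-1)\alpha+\sum_F\big(|F|-\kappa(F)\big)x_F.
\]
It follows that
\[
\langle D,D\rangle=-(k-2)h_i+\sum_{F\text{ connected}}(|F|-1)\langle D,x_F\rangle.
\]
Substitute \eqref{eq:DF}, and collect the terms containing $h_{i+1-\rk G}(M/G)$ for each connected $G$. The coefficient is
\[
(|G|-1)\big(\beta(G)-\beta'(G)\big)+\sum_{F\subsetneq G}(|F|-1)\beta(F)\beta(G/F).
\]
By the last identity in \eqref{eq:top} for $M|G$, this equals $\nul(G)\beta(G)-\beta'(G)$.
\end{proof}

\subsection{The inequalities}

If $h_i=0$, both sides of the inequality in Theorem \ref{main} vanish. So assume that $h_i>0$, which forces $k\ge1$, and delete the coloops of $M$. If $i=r-1$, then $M$ is connected and $h_{i+1}=0$. In this case the inequality says that $\beta'(M)\le(2k-1)\beta(M)$, which is Lemma \ref{tail}.

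Now let $i\le r-2$. The form has at most one positive eigenvalue and $\langle\alpha,\alpha\rangle>0$. Hence $\Delta_i\ge0$, and the Gram determinant of $\alpha,\delta,D$ is nonnegative. By Proposition \ref{class}, the latter says that
\[
\big((k-2)h_i+\varepsilon\big)\Delta_i\ge h_i^2(h_{i-1}+h_{i+1}-2h_i).
\]
Dividing by $h_i$ and adding $\Delta_i$ to both sides,
\begin{equation}\label{eq:master}
\Big(k-1+\frac{\varepsilon}{h_i}\Big)\Delta_i\ge(h_i-h_{i-1})(h_{i+1}-h_i).
\end{equation}

It remains to bound $\varepsilon$. A flat with one element contributes zero. Every other connected flat $G$ has positive nullity, and by Lemma \ref{tail} it contributes at most
\begin{equation}\label{eq:local}
\min\{\nul G-1,\ \rk G-1-\nul G\}\,\langle x_G,\delta\rangle.
\end{equation}
Let $X$ be obtained from the complement of a basis by removing one element. Then $|X|=k-1$ and $\nul G-1\le|G\cap X|$. Since $\langle x_G,\delta\rangle\ge0$,
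\[
\varepsilon\le\sum_G|G\cap X|\,\langle x_G,\delta\rangle=(k-1)\langle\alpha,\delta\rangle=(k-1)h_i.
\]
This proves the inequality in (1).

The minimum in \eqref{eq:local} is at most the average of its entries with weights $\frac23$ and $\frac13$, which is $(|G|-3)/3$. So \eqref{eq:C} with $m=i+1$ gives
\[
3\varepsilon\le\sum_G(|G|-1)\langle x_G,\delta\rangle=(k+i)h_i-(i+1)h_{i+1}.
\]
If $h_i\le h_{i+1}$, the right side is at most $(k-1)h_i$. This proves (2).

\subsection{Optimality}

Let $k\ge2$. Join a new vertex to every vertex of a path with $k$ vertices. The cycle matroid of the resulting graph has characteristic polynomial $(q-1)(q-2)^{k-1}$. Replace each edge by four parallel edges, call the new cycle matroid $N$, and let $M=N^*$. Then $M$ has corank $k$, and it is graphic because the graph is planar.

Crapo's coboundary formula \cite{BO} gives
\[
(y-1)^k\,T_N(0,y)=\sum_Fy^{|F|}\chi_{N/F}(1-y),
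\]
where the sum is over the flats of $N$. Every nonempty flat has at least four elements, so
\[
\sum_jh_j(M)y^{r-j}=T_N(0,y)\equiv\frac{y(1+y)^{k-1}}{(1-y)^k}\pmod{y^4}.
\]
Thus
\[
(h_{r-3},h_{r-2},h_{r-1},h_r)=(2k^2-2k+1,\ 2k-1,\ 1,\ 0).
\]
At $i=r-1$, both sides of the inequality in (1) equal $2(k-1)$. This completes the proof of Theorem \ref{main}. \qed

\medskip
At $i=r-2$, where all three entries are positive, the same example requires the constant $2(k-1)^2/k$. This exceeds $k-1$ for $k\ge3$.

\section{Proof of Theorem \ref{equality}}

Condition (2) clearly implies (1). If (1) holds, then
\[
(h_i-h_{i-1})(h_{i+1}-h_i)=(h_i-h_{i-1})^2\,h_i/h_{i-1},
\]
and Theorem \ref{main} forces (2). It remains to compare (2) and (3).

\subsection{Reduction to the existence of a lift}

By an \emph{$i$-lift} of $M$ we mean a matroid $\widetilde M$ on $E$, of rank $r+1$, whose circuits with at most $i+2$ elements are the same as those of $M$. The complexes $\BC(M)$ and $\BC(\widetilde M)$ then have the same faces of cardinality at most $i+1$. By \eqref{eq:hdef},
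\begin{equation}\label{eq:lift}
h_j(\widetilde M)=h_j(M)-h_{j-1}(M)\qquad\text{for }j\le i+1.
\end{equation}

If (3) holds, then $\widetilde M=\bigoplus_aM|E_a$ is an $i$-lift with $s(\widetilde M)\le i-1$. So (2) follows from \eqref{eq:support} and \eqref{eq:lift}.

Conversely, suppose that (2) holds and that $M$ has an $i$-lift $\widetilde M$. Then $h_i(\widetilde M)=0$, so $s(\widetilde M)\le i-1$. Every component of $\widetilde M$ therefore has rank at most $i$, and every circuit of $\widetilde M$ has at most $i+1$ elements. It follows that the components of $\widetilde M$ are the blocks $E_a$, and that $M$ and $\widetilde M$ agree on each block. This gives (3).

It is thus enough to prove that (2) implies the existence of an $i$-lift. We use induction on $i$. Parallel elements and coloops can be restored in a lift, so we may assume that $M$ is simple and has no coloops.

If $i=1$, then $k=h_1=1$ and $h_2=1$. So $M$ is a circuit with at least four elements, and the free matroid on $E$ is a $1$-lift. From now on let $i\ge2$.

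\subsection{Consequences of the Hodge index theorem}

Since $h_{i+1}>0$, we have $i\le r-2$, and the form of \S\ref{sec:conormal} is defined. It is negative semidefinite on the orthogonal complement of $\alpha$. By (2), the class $\delta-\alpha$ lies in this complement and has square zero. Hence $\delta-\alpha$ is in the radical of the form, and \eqref{eq:gram} gives
\[
h_{i+1-\rk F}(M/F)=h_{i-\rk F}(M/F)\qquad\text{for every connected proper flat }F.
\]
For $\rk F=i+1$ this would read $1=0$. So $M$ has no circuit with exactly $i+2$ elements.

Apply Lemma \ref{contract} to a component of $M$ to find $e$ with $\kappa(M/e)=\kappa(M)$. Then $s(M/e)=s(M)-1\ge i$. Taking $F=\{e\}$ above, and then using \eqref{eq:dc}, we obtain
\begin{equation}\label{eq:minors}
h_{i-1}(M/e)=h_i(M/e)>0,\qquad h_i(M\backslash e)=h_{i+1}(M\backslash e).
\end{equation}

\subsection{The case $h_i(M\backslash e)=0$}

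Here $h_{i-1}(M/e)=h_i(M)=h_{i-1}(M)$. By \eqref{eq:A} with $m=i$,
\begin{equation}\label{eq:vanish}
h_{i-\rk F}(M/F)=0\qquad\text{for every connected flat }F\supsetneq\{e\}.
\end{equation}
We claim that $e$ lies in no circuit with at most $i+1$ elements. Suppose that it does, and let $F\supsetneq\{e\}$ be maximal among the connected flats of rank at most $i$ that contain $e$. Put $\rho=\rk F$.

If $F$ is a component of $M$, then $s(M/F)=s(M)-\rho+1\ge i-\rho$. If not, some component $K$ of $M/F$ has larger rank in $M$ than in $M/F$, for otherwise $F$ would be a separator. The flat $F\cup K$ is then connected by $(*)$, so it has rank at least $i+1$. Again $s(M/F)\ge i-\rho$. In both cases \eqref{eq:support} contradicts \eqref{eq:vanish}.

So no circuit with at most $i+2$ elements contains $e$. The direct sum of $M\backslash e$ with a coloop $e$ is an $i$-lift of $M$.

\subsection{The case $h_i(M\backslash e)>0$}

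By \eqref{eq:minors} and log-concavity,
\[
h_{i-1}(M\backslash e)\le h_i(M\backslash e),\qquad h_{i-2}(M/e)\le h_{i-1}(M/e).
\]
The left sides add up to $h_{i-1}(M)$ and the right sides to $h_i(M)$, so both are equalities. Thus $M/e$ satisfies (2) at the index $i-1$. By induction it satisfies (3). In particular, $E\setminus e$ has a partition into blocks $B_a$ with $\sum_a\rk_{M/e}B_a=r$, such that each circuit of $M/e$ with at most $i+1$ elements lies in a block.

Let $\widetilde M$ be the parallel connection of the matroids $M|(B_a\cup e)$ along $e$. It has rank $r+1$. Its circuits are those of the factors, and the sets $C_1\cup C_2$ such that $C_1\cup e$ and $C_2\cup e$ are circuits of two different factors. All of these are dependent in $M$, by circuit elimination.

Conversely, let $C$ be a circuit of $M$ with at most $i+2$ elements, hence with at most $i+1$. We show that $C$ is dependent in $\widetilde M$. If $e\in C$, then $C\setminus e$ is a circuit of $M/e$, so $C$ lies in a factor. If $e\notin C$, then $C$ is a union of circuits of $M/e$. Either $C$ lies in one block, or it contains circuits $C_1,C_2$ of $M/e$ from different blocks. In the latter case $C_1$ and $C_2$ are independent in $M$, so $C_1\cup e$ and $C_2\cup e$ are circuits of $M$. Then $C$ contains the circuit $C_1\cup C_2$ of $\widetilde M$.

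Hence $M$ and $\widetilde M$ have the same dependent sets with at most $i+2$ elements, and $\widetilde M$ is an $i$-lift. \qed

\section{Proof of Theorem \ref{representable}}

The free coextension of a representable matroid is representable over an extension field. So by \eqref{eq:coext} it suffices to treat $\BC(M)$. The inequality is trivial if $h_{i+1}=0$ or $k\le1$. We may therefore assume that $M$ has no loops or coloops, that $k\ge2$, and that $h_{i+1}>0$. Put
\[
N=i+1\le r-1,\qquad d=N+k-1=k+i.
\]

The proof follows Okounkov's use of initial monomials \cite{Okounkov}, but applies the Pr\'ekopa--Leindler inequality in logarithmic coordinates. That device is familiar from the theory of unconditional convex bodies; see \cite{CFM}. Borel-type symmetry of Okounkov bodies for generic flags appears in \cite{FL}.

\subsection{The variety of critical points}

Represent $M$ by a subspace $L\subseteq\Bbbk^E$, where $\Bbbk$ is uncountable and algebraically closed. Let $Y$ be the closure of the image of the rational map
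\[
\PP(L)\times\PP(L^\perp)\dashrightarrow\PP(L)\times\PP^{n-1},\qquad(x,y)\longmapsto\big(x,(x_ey_e)_{e\in E}\big),
\]
which is birational onto $Y$. If $H_1,H_2$ are the two hyperplane classes, then
\begin{equation}\label{eq:bidegree}
H_1^{r-1-j}H_2^{k-1+j}\cdot[Y]=h_j\qquad(0\le j\le r-1).
\end{equation}
Over $\mathbb{C}$, this is the formula for the variety of critical points in \cite{DGS,Huh13,Huh15}. Over any field it follows from \eqref{eq:degrees} with $l=0$, by the method of \cite{HK}. Indeed, the torus part of $\PP(L)\times\PP(L^\perp)$ tropicalizes to the conormal fan with all weights one. This weighted fan is the class of its closure in the bipermutohedral toric variety \cite[\S6.7]{MS}, and $H_1,H_2$ pull back to $\alpha,\delta$ on that variety.

Choose a general subspace $L'\subseteq L$ of dimension $N+1$. The closure $Y'$ of the image of $\PP(L')\times\PP(L^\perp)$ has dimension $d$ and class $H_1^{r-1-N}[Y]$. Let
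\[
S=\Bbbk[x_0,\ldots,x_N,y_1,\ldots,y_k]
\]
be the bigraded coordinate ring of $L'\times L^\perp$. Let $U\subseteq S_{1,1}$ be the span of the $n$ bilinear forms that define the map to $\PP^{n-1}$. For integers $0\le u\le w$, put
\[
R_{w,u}=U^u\cdot S_{w-u,0}\subseteq S_{w,u}.
\]
This is the part of bidegree $(w-u,u)$ of the bihomogeneous coordinate ring of $Y'$. By \eqref{eq:bidegree}, for rational $0<z<1$,
\begin{equation}\label{eq:V}
\lim_{w\to\infty,\ zw\in\mathbb{Z}}\frac{\dim R_{w,zw}}{w^d}=V(z):=\sum_{j=0}^Nh_j\frac{z^{k-1+j}(1-z)^{N-j}}{(k-1+j)!\,(N-j)!}.
\end{equation}

\subsection{Generic initial monomials}

Fix a monomial order on $S$ with $y_1>\cdots>y_k$. Generic initial spaces are Borel-fixed; see \cite[\S15.9]{Eisenbud}, and \cite{ACD} for the bigraded case. So after a very general bigraded change of coordinates, the span of the leading monomials of each $R_{w,u}$ is stable under the substitutions $y_j\mapsto y_j+y_1$ for $j>1$.

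Let $\Gamma_{w,u}$ be the set of exponents $(p,a)$ of the leading monomials $x^py^a$ of $R_{w,u}$. With $\mathbf e_j$ denoting the standard basis vectors, these sets have three properties.
\begin{enumerate}
\item $\Gamma_{w,u}+\Gamma_{w',u'}\subseteq\Gamma_{w+w',u+u'}$.
\item If $(p,a)\in\Gamma_{w,u}$ and $j>1$, then $\big(p,a+a_j(\mathbf e_1-\mathbf e_j)\big)\in\Gamma_{w,u}$.
\item If $(p,a)\in\Gamma_{w,u}$, then $(p,a-a_1\mathbf e_1)\in\Gamma_{w,u-a_1}$.
\end{enumerate}
The first is clear, and the second follows from the Borel property.

For the third, let $\partial^{(m)}f$ be the coefficient of $t^m$ after substituting $y_1+t$ for $y_1$ in $f$. The substitution sends $U$ into $U+tS_{1,0}$, so $\partial^{(m)}R_{w,u}\subseteq R_{w,u-m}$. If $f$ has leading monomial $x^py^a$, then $\partial^{(a_1)}f$ has leading monomial $x^py^a/y_1^{a_1}$. This holds in every characteristic.

Let $\Lambda=\bigcup_{w\geq1,\,u}\frac1w\Gamma_{w,u}$. By the first property, $\Lambda$ is closed under rational convex combinations. The other two then show that we stay in $\Lambda$ when we
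\begin{itemize}
\item transfer any rational part of a coordinate $a_j$ to $a_1$, or
\item remove any rational part of $a_1$.
\end{itemize}

For rational $0<z<1$, let $\Lambda_z$ be the part of $\Lambda$ where $\sum_ja_j=z$. Let $P_z\subseteq\mathbb{R}^d$ be the closure of its projection to the coordinates $(p_1,\ldots,p_N,a_2,\ldots,a_k)$. This is the Okounkov body of $\bigoplus_wR_{w,zw}$, normalized by $w$.

Since $Y'$ is birational to $\PP^N\times\PP^{k-1}$, every rational function on this product is a ratio of two elements of some $R_{w,zw}$. So differences of exponents in a common degree generate $\mathbb{Z}^d$. The volume theorem for graded semigroups \cite[Proposition 2.1]{LM} and \eqref{eq:V} now give
\[
\operatorname{vol}(P_z)=V(z).
\]

\subsection{Logarithmic coordinates}

Let $z_1,z_2\in(0,1)$ be squares of rational numbers, and put $z=\sqrt{z_1z_2}$. Take $(p,a)\in\Lambda_{z_1}$ and $(q,b)\in\Lambda_{z_2}$, and rational numbers $0\le c_j\le\sqrt{a_jb_j}$ for $j\ge2$. By the inequality of the means and the Cauchy--Schwarz inequality,
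\[
c_j\le\frac{a_j+b_j}2,\qquad\sum_{j\ge2}c_j\le z\le\frac{z_1+z_2}2.
\]
Start from the midpoint of $(p,a)$ and $(q,b)$. Transfer mass to the first $y$-coordinate until the others equal $c_j$, and then lower the first until the total is $z$. The result lies in $\Lambda_z$. Passing to closures, we conclude that
\[
\Big(\frac{p+q}2,\ \big(\sqrt{a_jb_j}\big)_{j\ge2}\Big)\in P_z\qquad\text{whenever }(p,a)\in P_{z_1},\ (q,b)\in P_{z_2}.
\]

Define a function on $\mathbb{R}^N\times\mathbb{R}^{k-1}$ by
\[
\varphi_z(p,v)=e^{v_2+\cdots+v_k}\,\mathbf 1_{P_z}(p,e^{v_2},\ldots,e^{v_k}).
\]
Its integral is $V(z)$, and we have shown that
\[
\varphi_z\Big(\frac{\xi+\eta}2\Big)\ge\sqrt{\varphi_{z_1}(\xi)\varphi_{z_2}(\eta)}.
\]
The Pr\'ekopa--Leindler inequality \cite{Gardner} yields $V(\sqrt{z_1z_2})^2\ge V(z_1)V(z_2)$. By continuity, $\log V(e^s)$ is a concave function of $s\le0$.

Put $W=d!\,V$. Concavity at $s=0$ gives $WW''+WW'\le(W')^2$ at $z=1$. From \eqref{eq:V},
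\begin{gather*}
W(1)=h_{i+1},\qquad W'(1)=d(h_{i+1}-h_i),\\
W''(1)=d(d-1)(h_{i+1}-2h_i+h_{i-1}).
\end{gather*}
Substituting and simplifying, we obtain $(d-1)\Delta_i\ge h_i(h_{i+1}-h_i)$. Since $d=k+i$, this proves Theorem \ref{representable}. \qed

\medskip
For a uniform matroid, the quantity $i(h_i/h_{i-1}-1)$ is constant for $1\le i\le r-1$. This suggests an inequality that does not involve the corank.

\begin{question*}
Does the $h$-vector of every broken circuit complex satisfy
\[
i\,\Delta_i\ge h_{i-1}(h_{i+1}-h_i)\,?
\]
Equivalently, is $i(h_i/h_{i-1}-1)$ weakly decreasing as long as $h_i>0$?
\end{question*}

By \eqref{eq:C}, a positive answer would extend Theorem \ref{representable} to all matroids, and would lower the constant in Theorem \ref{main}(2) to $k-1$. We do not know the answer, even for graphs.

\end{document}
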